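\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\def\dd{\mathrm{d}}
\def\dv{\operatorname{div}}
\def\tr{\operatorname{tr}}
\def\bg{\bar\gamma}
\def\hn{\hat\nabla}
\def\Lie{\pounds}
\def\E{\mathcal{E}}
\def\P{\mathcal{P}}
\def\N{\mathcal{N}}
\def\F{\mathcal{F}}

\begin{document}

\title{The radion and the Kaluza-Klein towers of a general warped compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We diagonalize the quadratic action of gravity, scalars and form fields around a general warped vacuum. The internal space may be any compact manifold, with or without boundary branes and magnetic fluxes, and the external space may be any Einstein space. No symmetry and no separation of scales is assumed. The action becomes a sum of free Pauli-Fierz, $p$-form and Klein-Gordon actions with standard signs, and we determine the mass operator of every tower. The physical scalars are the internal deformations that are orthogonal to all gauge directions at fixed warped volume density. We prove that they mix with no graviton, and that their squared masses are exactly the eigenvalues of the Hessian of the effective potential of Giddings, Maharana and Douglas. One such deformation, the radion, has the same closed form in every vacuum and gives an upper bound on the mass of the lightest scalar. For the Randall-Sundrum model with curved branes we obtain the radion action and couplings in closed form, and show that the higher derivative ghost reported by Das and Mitov is absent.
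\end{abstract}

\maketitle

\section{Introduction}

When the four dimensional metric is multiplied by a function of the extra coordinates, the mass scale of a field depends on where it lives in the internal space. Randall and Sundrum (RS) \cite{RS} used this warping to generate the electroweak hierarchy from a slice of $AdS_5$ between two branes, and it has since become a common feature of models with extra dimensions. To read off the particle content of such a vacuum, or to decide whether it is stable, one must bring the action for small fluctuations to diagonal form. The difficulty is that the scalars describing the size and shape of the internal space mix with the Kaluza-Klein (KK) gravitons, both in the bulk and in the junction conditions.

The RS model has one such scalar, the radion, whose wave function was found in \cite{CGR}. Das and Mitov \cite{DM} studied its mixing at the level of the action, for branes carrying an arbitrary Einstein metric. For Ricci flat branes they obtained a massless radion and a tower of Pauli-Fierz fields. For curved branes the coefficients in the radion action were left as unevaluated series, and one of them multiplied a term with four derivatives, which would signal a ghost. The linearized field equations, on the other hand, give an ordinary radion with $m^2=-4H^2$ on de Sitter branes \cite{GS,CF}. The five dimensional problem with stabilizing scalars \cite{GW} is by now also well understood \cite{FK,KMP,GP,Chiv}. All of these analyses rely on there being a single extra coordinate.

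Less is known in more dimensions. Hinterbichler, Levin and Zukowski \cite{HLZ} diagonalized the action completely for direct products of Einstein spaces, including Freund-Rubin flux, but without warping. With warping, the spin-2 masses are given by a universal operator \cite{CEHS,BE}. For a flat external space, the light cone gauge separates the helicities \cite{RDS,PRS}. Its helicity zero sector still contains the longitudinal parts of the massive tensors and vectors, and the combinations that describe them were indicated in \cite{RDS}. For maximal supergravity, exceptional field theory gives the spectra of vacua that arise from consistent truncations \cite{MS,EHLSS}. For warped flux vacua, the mixing of internal deformations with KK gravitons was exhibited in \cite{STUD}, the kinetic terms of moduli were related to orthogonality to gauge orbits in \cite{DT}, and an effective potential for all internal fields was proposed in \cite{GM,Douglas}. To our knowledge, there has been no diagonalization valid for a general warped vacuum, and no general proof that this potential gives the true masses at and above the KK scale.

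We supply both here. We treat Einstein gravity with arbitrary scalars and form fields, on any compact internal manifold, over any Einstein space. The main result is the diagonal action (\ref{final}), in which every tower has a discrete spectrum and only the scalar tower can contain negative squared masses. We borrow the use of orthogonality from \cite{DT}. The step that makes it work for the whole tower is the identity (\ref{key}), which says that the mixing of any internal deformation with a KK graviton equals its overlap with one particular gauge direction. No mode functions need to be known. The problem of \cite{DM} is the special case of one extra dimension and an empty bulk.

The plan of the paper is the following. In section {\bf II}, we define the model and write its action to all orders in suitable variables. In section {\bf III}, we collect the equations obeyed by a warped vacuum and diagonalize the quadratic action. In section {\bf IV}, we study the towers of the lower dimensional theory, identify the radion, and return to the RS model. Section {\bf V} contains our conclusions. Appendix {\bf A} contains the longer computations, and appendix {\bf B} establishes the completeness of the mode expansions.

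\section{The Model}

Let space-time be $X\times Y$. Here $X$ has dimension $d\geq3$ and coordinates $x^\mu$, while $Y$ is a smooth, compact and connected manifold of dimension $n\geq1$ with coordinates $y^a$. We set $D=d+n$. The components of $\partial Y$, if there are any, are the branes. The signature is mostly plus, and spheres have positive curvature. The action is
\begin{equation}\label{action}
S=\int_{X\times Y}\!\sqrt{-G}\,\Big(R-\tfrac12\mathcal G_{IJ}\,\partial\phi^I\!\cdot\partial\phi^J-U-\tfrac12|F|^2\Big)+\int_{X\times\partial Y}\!\sqrt{-G_\partial}\,\big(2\Theta-T\big).
\end{equation}
The positive metric $\mathcal G_{IJ}$, the potential $U$ and the tension $T$ of each brane are arbitrary smooth functions of the scalars. The field strengths $F^r=\dd C^r$ have degrees $q_r\geq2$, and $|F|^2=f_{rs}(\phi)F^r\!\cdot F^s$. The positive matrix $f$ connects only forms of equal degree, and the dot includes $1/q!$. We will leave $\mathcal G$ and $f$ implicit in contractions. The extrinsic curvature $\Theta$ refers to the outward normal, which we denote by $\perp$, and indices $i,j$ are tangent to $\partial Y$. All fields are varied freely on the branes. The junction conditions are then Euler-Lagrange equations of (\ref{action}), and need no separate diagonalization.

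We parameterize the metric as
\begin{equation}
ds^2=N_{\mu\nu}\,dx^\mu dx^\nu+g_{ab}\,(dy^a+B^a_\mu dx^\mu)(dy^b+B^b_\nu dx^\nu),
\end{equation}
where all fields depend on $x$ and $y$. Let $e_\mu=\partial_\mu-B_\mu^a\partial_a$ and $[e_\mu,e_\nu]=-\F^a_{\mu\nu}\partial_a$, and define
\begin{equation}
\kappa_{a\mu\nu}=\tfrac12\partial_aN_{\mu\nu},\qquad \omega_{\mu ab}=\tfrac12(\partial_\mu-\Lie_{B_\mu})g_{ab},
\end{equation}
with traces $\kappa_a$ and $\omega_\mu$. The scalar curvature has the known decomposition \cite{Cho,MP}
\begin{equation}\label{split}
R=\tilde R[N]+R[g]-\tfrac14\F^a_{\mu\nu}\F_a^{\mu\nu}+\kappa_a\kappa^a-\kappa_{a\mu\nu}\kappa^{a\mu\nu}+\omega_\mu\omega^\mu-\omega_{\mu ab}\omega^{\mu ab}-2\nabla\cdot(\kappa^a\partial_a+\omega^\mu e_\mu),
\end{equation}
where $\tilde R$ is the usual expression for the scalar curvature with $\partial_\mu$ replaced by $e_\mu$.

Let us now fix a positive density $w(y)$ on $Y$ and write $\dv B=w^{-1}\partial_a(wB^a)$. We call a vector field on $Y$ {\em transverse} if it is tangent to $\partial Y$ and $\dv B=0$. In this section we take $B_\mu$ to be transverse. For fluctuations this is only a choice of gauge, as we will see. On the branes we then have $\Theta=\Theta_g+\kappa_\perp$, where $\Theta_g$ is the mean curvature of $\partial Y$ in $Y$, and the term $\kappa_\perp$ cancels the divergence in (\ref{split}).

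Next, we pass to the Einstein frame at each point of $Y$, as in \cite{HS}, and separate the determinant of the resulting metric:
\begin{equation}\label{weyl}
N_{\mu\nu}=e^{2\alpha}\gamma_{\mu\nu},\qquad e^{(d-2)\alpha}\sqrt g=w,\qquad \gamma_{\mu\nu}=e^{2\beta}\check\gamma_{\mu\nu},\qquad \det\check\gamma=\det\bg .
\end{equation}
Here $\bg_{\mu\nu}(x)$ is a reference metric. Thus $\alpha$ is determined by $g_{ab}$, and transversality gives $\omega_\mu=-(d-2)e_\mu\alpha$. The rescaling of $\tilde R$ produces a total derivative and the term $-(d-1)(d-2)(e_\mu\alpha)^2$. The latter combines with $\omega_\mu\omega^\mu$ into $-\omega_\mu\omega^\mu/(d-2)$.

Let $F_{(k)}$ be the part of $F$ with $k$ legs along the $e_\mu$ and the rest along $Y$, and let $Z=(g_{ab},\phi,F_{(0)})$ stand for the internal fields. With Greek indices now contracted by $\gamma$, the action is, to all orders,
\begin{align}
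S=\int d^dx\,\bigg\{&\int_Y w\sqrt{-\gamma}\,\Big[\tilde R[\gamma]-\tfrac14e^{-2\alpha}\F^a_{\mu\nu}\F_a^{\mu\nu}-\omega_{\mu ab}\omega^{\mu ab}-\frac{\omega_\mu\omega^\mu}{d-2}-\tfrac12|e_\mu\phi|^2-\tfrac12\sum_{k\geq1}e^{(2-2k)\alpha}|F_{(k)}|^2\Big]\nonumber\\
&-\sqrt{-\bg}\,\Big[W(\beta,Z)+\tfrac14\int_Yw\,e^{2\alpha+d\beta}g^{ab}\tr\big(\check\gamma^{-1}\partial_a\check\gamma\,\check\gamma^{-1}\partial_b\check\gamma\big)\Big]\bigg\}.\label{exact}
\end{align}
Writing $E=e^{d(\alpha+\beta)}$, the functional $W$ is
\begin{equation}\label{W}
W(\beta,Z)=\int_Y\sqrt g\,E\Big(U+\tfrac12|\nabla\phi|^2+\tfrac12|F_{(0)}|^2-R[g]-d(d-1)|\nabla(\alpha+\beta)|^2\Big)+\oint_{\partial Y}E\,(T-2\Theta_g).
\end{equation}
Boundary integrals are taken with the induced measure. We denote the variations of $W$ by subscripts. For instance, $W_{\beta Z}(\psi,\Phi)$ is the mixed second variation at $\beta=0$ along $\delta\beta=\psi$ and $\delta Z=\Phi$. Variations of $Z$ are always taken at fixed $w$.

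\section{Background Method}

We expand around an arbitrary solution of (\ref{action}) of the form
\begin{equation}\label{vac}
ds^2=e^{2A(y)}\bg_{\mu\nu}(x)dx^\mu dx^\nu+g_{ab}(y)dy^ady^b,\qquad \phi=\phi(y),\qquad F=F_{(0)}(y).
\end{equation}
From now on $g$, $\phi$ and $F$ denote these background values. We choose $w=e^{(d-2)A}\sqrt g$, so that $\alpha=A$, $\beta=0$ and $E=e^{dA}$ on the background. Internal indices are contracted with $g$ unless we say otherwise. We will also use the metric $\hat g=e^{-2A}g$. The gradient for $\hat g$ is $\hn^a\psi=e^{2A}\nabla^a\psi$, and we define
\begin{equation}
L\psi=-\dv\hn\psi .
\end{equation}

\subsection{Classical Action}

As in \cite{DM}, the equation for $\gamma_{\mu\nu}$ forces $X$ to be an Einstein space, $\bar R_{\mu\nu}=(d-1)K\bg_{\mu\nu}$. Its Weyl tensor is unrestricted. Stationarity of (\ref{exact}) also gives
\begin{equation}\label{stat}
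W_Z=0,\qquad W_\beta(\psi)=d(d-1)(d-2)K\int_Yw\,\psi .
\end{equation}
We will need the Einstein equations in local form as well. They are
\begin{align}
\hat R_{ab}-(D-2)\big(\hn_a\hn_bA-\partial_aA\,\partial_bA\big)&=(d-1)K\hat g_{ab}+\tfrac12\partial_a\phi\cdot\partial_b\phi+\tfrac12\,i_aF\cdot i_bF,\label{ein1}\\
(d-1)Ke^{-2A}-\Delta A-d|\nabla A|^2&=\rho\equiv\frac{1}{D-2}\Big(U-\tfrac12\sum_q(q-1)|F_q|^2\Big),\label{ein2}
\end{align}
where $F_q$ collects the fluxes of degree $q$. The junction conditions for the metric are
\begin{equation}\label{junction}
\partial_\perp A=\frac{T}{2(D-2)},\qquad \Theta_{ij}=g_{ij}\,\partial_\perp A .
\end{equation}
They imply that $\partial Y$ is totally geodesic for $\hat g$, whatever the signs of the tensions.

Let $W[\psi]$ denote (\ref{W}) at $\beta=0$, with a factor $\psi$ inserted in both integrands. For any $Z$, on or off shell, we have
\begin{equation}\label{Wbeta}
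\frac1d\,W_\beta(\psi)=W[\psi]-\frac{2(d-1)}{d}\int_Y\sqrt g\,\nabla E\cdot\nabla\psi .
\end{equation}
If we set $\psi=e^{d\beta}$, the right hand side reproduces $W(\beta,Z)$ except for the term in $|\nabla\beta|^2$. Using (\ref{stat}), we therefore find that for background $Z$ and arbitrary $\beta$,
\begin{equation}\label{Wexact}
W(\beta,Z)=\int_Yw\,e^{d\beta}\Big[(d-1)(d-2)K-d(d-1)\,\hat g^{ab}\partial_a\beta\,\partial_b\beta\Big].
\end{equation}

\subsection{Quadratic Action}

We consider smooth fluctuations with compact support in $x$, and write them as
\begin{equation}\label{fluct}
\delta G_{\mu\nu}=e^{2A}\Big(h_{\mu\nu}-\frac{t\,\bg_{\mu\nu}}{d-2}\Big),\qquad \delta G_{\mu a}=g_{ab}B^b_\mu,\qquad \delta G_{ab}=s_{ab},\qquad \delta\phi=\chi,\qquad \delta C=\sum_kc_{(k)} .
\end{equation}
Here $t=g^{ab}s_{ab}$, and $c_{(k)}$ has $k$ legs along $X$, which are written first. In the variables (\ref{weyl}), $\gamma=\bg+h$ and $\delta\alpha=-t/2(d-2)$. Since the background is a solution, the quadratic action is gauge invariant and does not depend on how (\ref{fluct}) is continued to second order.

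It is useful to group the fields by their form degree on $X$. We define $\Phi_0=(s_{ab},\chi,c_{(0)})$, $\Phi_1=(B,c_{(1)})$ and $\Phi_k=c_{(k)}$ for $k\geq2$. Then $\Phi_k$ is a $k$-form on $X$ with values in a space $\E_k$ of fields on $Y$. In $\E_1$ we admit only transverse $B$. These spaces carry the positive norms
\begin{gather}
\|(s,\chi,c)\|^2=\int_Yw\Big(\tfrac12s_{ab}s^{ab}+\frac{t^2}{2(d-2)}+|\chi|^2+|c|^2\Big),\label{norm}\\
\|(B,c)\|^2=\int_Yw\,e^{-2A}\big(|B|^2+|c|^2\big),\qquad \|c\|^2=\int_Yw\,e^{-2kA}|c|^2\quad(k\geq2).
\end{gather}
They are connected by a map $Q:\E_{k+1}\to\E_k$ with $Q^2=0$. On $\E_1$ it is
\begin{equation}\label{Q}
Q(B,c)=\big(\Lie_Bg,\ B^a\partial_a\phi,\ i_BF+\dd_Yc\big),
\end{equation}
on $\E_2$ it is $Qc=(0,\dd_Yc)$, and on the higher spaces it is $\dd_Y$. We also use (\ref{Q}) for any vector field tangent to $\partial Y$, and abbreviate $Q(B,0)$ to $QB$.

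Under a diffeomorphism $(\xi^\mu,\xi^a)$, with $\xi^a$ tangent to $\partial Y$ and $\xi_\mu=\bg_{\mu\nu}\xi^\nu$,
\begin{equation}\label{diffeo}
\delta h_{\mu\nu}=2\nabla_{(\mu}\xi_{\nu)}+\frac{2\,\bg_{\mu\nu}}{d-2}\dv\xi,\qquad \delta B^a_\mu=\partial_\mu\xi^a+\hn^a\xi_\mu,\qquad \delta\Phi_0=Q\xi .
\end{equation}
The transverse $\xi^a$ combine with the gauge transformations of the forms into
\begin{equation}\label{Lambda}
\delta\Phi_k=\dd_X\Lambda_{k-1}+(-1)^kQ\Lambda_k,
\end{equation}
where $\Lambda_k$ is a $k$-form on $X$ with values in $\E_{k+1}$.

By solving a Neumann problem, any $B_\mu$ can be written as $\hn v_\mu$ plus a transverse part. The transformation $\xi_\mu=-v_\mu$ removes the gradient, so we may use (\ref{exact}). At second order, $B$ enters $\tilde R[\gamma]$ only through $B^a\partial_ah$ and its $x$ derivatives, with coefficients independent of $y$. These terms vanish after integration, because $\int_Yw\,B^a\partial_a(\cdots)=0$. With (\ref{Wexact}) and $\beta=h/2d+\dots$, where $h=\bg^{\mu\nu}h_{\mu\nu}$, the quadratic Lagrangian becomes
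\begin{align}
\mathcal L^{(2)}={}&\int_Yw\Big[\mathcal L_{PF}(h;0)-\tfrac14\hat g^{ab}\big(\partial_ah_{\mu\nu}\partial_bh^{\mu\nu}-\partial_ah\,\partial_bh\big)\Big]-\frac1{2d}W_{\beta Z}(h,\Phi_0)\nonumber\\
&-\tfrac12W_{ZZ}(\Phi_0,\Phi_0)-\tfrac12\sum_{k=0}^{d-1}\big\|\dd_X\Phi_k-(-1)^kQ\Phi_{k+1}\big\|^2 .\label{L2}
\end{align}
The norms include the contraction of the form indices with $\bg$. The Pauli-Fierz Lagrangian $\mathcal L_{PF}(h;m^2)$ is the quadratic part of $\sqrt{\gamma/\bg}\,\big(R[\gamma]-(d-1)(d-2)K\big)$, plus the mass term $-\frac14m^2(h_{\mu\nu}h^{\mu\nu}-h^2)$.

The gravitons mix with the other fields only through $W_{\beta Z}$. We now show that, for every $\Phi=(s,\chi,c)\in\E_0$ and every function $\psi$ with $\partial_\perp\psi=0$,
\begin{equation}\label{key}
W_{\beta Z}(\psi,\Phi)=-d\,\big\langle\Phi,\,Q\hn\psi\big\rangle .
\end{equation}
To prove this, we vary (\ref{Wbeta}) along $\Phi$ and subtract $W_Z(\psi\Phi)$, which vanishes by (\ref{stat}). All terms in which $\psi$ is undifferentiated cancel, and the boundary terms that remain are proportional to $\partial_\perp\psi$. The remaining bulk terms, divided by $E\sqrt g$, are listed below according to their origin:
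\begin{align*}
\text{matter:}&\quad-\chi\cdot\nabla^a\phi\,\nabla_a\psi-c\cdot i_{\nabla\psi}F,\\
|\nabla\alpha|^2\text{ term:}&\quad-\frac{d(d-1)}{d-2}\,t\,\nabla A\cdot\nabla\psi,\\
\text{curvature, from (\ref{varI}):}&\quad-(s^{ab}-t\,g^{ab})\big(\nabla_a\nabla_b\psi+2d\,\nabla_aA\,\nabla_b\psi\big),\\
\text{last term of (\ref{Wbeta}):}&\quad2(d-1)\big(s^{ab}-\tfrac12t\,g^{ab}\big)\nabla_aA\,\nabla_b\psi-\frac{d-1}{d-2}\,t\,\Delta\psi .
\end{align*}
In the last line we used $\delta E=d\,E\,\delta\alpha$ and integrated by parts. The last three lines add up to
\begin{equation}
-\Big(s^{ab}+\frac{t\,g^{ab}}{d-2}\Big)\big(\nabla_a\nabla_b\psi+2\nabla_aA\,\nabla_b\psi\big).
\end{equation}
For $\xi=\hn\psi$ the second factor is $e^{-2A}\nabla_a\xi_b$. Since $E\sqrt g=w\,e^{2A}$, the sum of all four lines integrates to $-\langle\Phi,Q\xi\rangle$, which proves (\ref{key}).

This identity tells us how to choose the physical scalars. Let $\P\subset\E_0$ be the subspace orthogonal to $Q(B,c)$ for all $c$ and all $B$ tangent to $\partial Y$. Explicitly, it is defined by
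\begin{gather}
e^{-(d-2)A}\,\nabla^a\Big[e^{(d-2)A}\Big(s_{ab}+\frac{t\,g_{ab}}{d-2}\Big)\Big]=\chi\cdot\partial_b\phi+c\cdot i_bF,\qquad \dd_Y\big(e^{(d-2)A}f*c\big)=0,\nonumber\\
s_{i\perp}=0\quad\text{and}\quad i_\perp c=0\quad\text{on }\partial Y .\label{phys}
\end{gather}
For $\Phi\in\P$, (\ref{key}) vanishes. Now $W_{\beta Z}(\psi,\Phi)$ involves only $\psi$ and its first derivatives, and the functions with $\partial_\perp\psi=0$ are dense in the Sobolev space $H^1$. Hence
\begin{equation}\label{nomix}
W_{\beta Z}(\psi,\Phi)=0\qquad\text{for all }\psi\text{ and all }\Phi\in\P .
\end{equation}
In particular, no boundary condition has to be imposed on $h_{\mu\nu}$.

We can always arrange that $\Phi_0\in\P$. As shown in appendix {\bf B}, there is a splitting
\begin{equation}\label{splitting}
\Phi_0=\Phi^\P+Q\hn\pi+Q\eta,\qquad \Phi^\P\in\P,\quad \partial_\perp\pi=0,\quad \eta\in\E_1 .
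\end{equation}
The second term is removed by $\xi^a=-\hn^a\pi$ together with $\xi_\mu=\partial_\mu\pi$, which leaves $B_\mu$ unchanged. The third is removed by $\Lambda_0=-\eta$. After these steps the original $h_{\mu\nu}$ has been replaced by
\begin{equation}\label{H}
H_{\mu\nu}=h_{\mu\nu}-2\nabla_{(\mu}v_{\nu)}+2\nabla_\mu\nabla_\nu\pi+\frac{2}{d-2}\,\bg_{\mu\nu}L\pi .
\end{equation}
We then use $\Lambda_1,\Lambda_2,\dots$ in turn to make each $\Phi_k$ orthogonal to $Q\E_{k+1}$. All of these redefinitions are local in $x$. The term $W_{\beta Z}$ in (\ref{L2}) now vanishes by (\ref{nomix}), and the cross terms in the last sum vanish by orthogonality.

It remains to expand in modes. We use orthonormal eigenfunctions of the following problems, each of which has a discrete spectrum, bounded below, and a complete basis (appendix {\bf B}).
\begin{itemize}
\item For $H_{\mu\nu}$: $L\psi_j=m_j^2\psi_j$, with $\partial_\perp\psi_j=0$ and measure $w$.
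\item For $\Phi_k$ with $k\geq1$: the form $\|Q\Phi\|^2$ on the orthogonal complement of $Q\E_{k+1}$ in $\E_k$, with eigenvalues $m_{k,j}^2$.
\item For $\Phi_0$: the form $W_{ZZ}(\Phi,\Phi)$ on $\P$, relative to the norm (\ref{norm}), with eigenvalues $m_{0,j}^2$.
\end{itemize}
Calling the expansion coefficients $H^j_{\mu\nu}(x)$ and $u^j_k(x)$, we arrive at our main result,
\begin{equation}\label{final}
S^{(2)}=\int d^dx\sqrt{-\bg}\,\bigg\{\sum_j\mathcal L_{PF}(H^j;m_j^2)-\frac12\sum_{k=0}^d\sum_j\Big(|\dd u_k^j|^2+m_{k,j}^2\,|u_k^j|^2\Big)\bigg\}.
\end{equation}
It holds around every solution of the form (\ref{vac}). There are no higher derivatives, every kinetic term has the standard sign, and $m_{k,j}^2\geq0$ for $k\geq1$. The fields with $k=d$ are auxiliary.

\section{Effective Theory}

We now examine the towers in (\ref{final}), first in general and then for the RS model.

\medskip\noindent{\bf Spin 2 and spin 1:}
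Let $B$ be tangent to $\partial Y$, and let $\hat B_a=\hat g_{ab}B^b$. In appendix {\bf A} we derive from (\ref{ein1}) and (\ref{junction}) the identity
\begin{equation}\label{bochner}
\|Q(B,c)\|^2=\int_Yw\Big[|\dd\hat B|^2_{\hat g}+\frac{2(d-1)}{d-2}(\dv B)^2-2(d-1)K|B|^2_{\hat g}+2\,i_BF\cdot\dd c+|\dd c|^2\Big].
\end{equation}
Applied to $B=\hn\psi_j$ and $c=0$, it gives
\begin{equation}
\|Q\hn\psi_j\|^2=\frac{2(d-1)}{d-2}\,m_j^2\big(m_j^2-(d-2)K\big).
\end{equation}
If the left hand side vanishes, then $\hn\psi_j$ is a Killing vector of $g$. In that case $\nabla^a(e^{2A}\nabla_a\psi_j)=0$, and $\psi_j$ is constant. There is thus exactly one massless graviton, and all the others satisfy
\begin{equation}\label{higuchi}
m_j^2>\max\{0,(d-2)K\}.
\end{equation}
The operator $L$ is that of \cite{CEHS,BE}. The inequality is the Higuchi bound \cite{Higuchi} in strict form. It is an estimate of the Lichnerowicz type known for spaces of negative effective dimension \cite{Ohta}, whose relevance to compactifications was noted in \cite{DDMT}. It holds here for branes of either sign of tension.

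For transverse $B$, (\ref{bochner}) is the mass form of the vectors. Neither $U$ nor $T$ nor the gradients of the scalars appear in it. Without flux, the squared masses of the graviphotons are the eigenvalues of the Hodge Laplacian of $(Y,\hat g,w)$ on co-closed one-forms with $\hat B_\perp=0$, shifted by $-2(d-1)K$. They are therefore fixed by the same data as the spin-2 masses, together with $K$. In general, (\ref{Q}) shows that the massless vectors come from two sources. These are the harmonic forms, and the Killing vectors tangent to $\partial Y$ that preserve $A$ and $\phi$ and make $i_BF$ exact.

\medskip\noindent{\bf Spin 0:}
The effective potential of \cite{GM,Douglas} is obtained by extremizing over the warp factor at fixed Newton's constant. In our variables and normalization, $V_{\rm eff}(Z)$ is the stationary value of $W(\beta,Z)$ over $\beta$, subject to
\begin{equation}
\int_Yw\,e^{(d-2)\beta}=\int_Yw .
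\end{equation}
By (\ref{stat}), the Lagrange multiplier at the vacuum is $d(d-1)K$. By (\ref{Wexact}), the constrained second variation in $\beta$ is then
\begin{equation}
-2d(d-1)\int_Yw\Big[\hat g^{ab}\partial_a\psi\,\partial_b\psi-(d-2)K\psi^2\Big],\qquad \int_Yw\,\psi=0 .
\end{equation}
This is negative definite by (\ref{higuchi}). The implicit function theorem, applied to the elliptic boundary value problem for $\beta$, shows that $V_{\rm eff}$ is well defined and smooth near any vacuum.

The first order change of $\beta$ is sourced by $W_{\beta Z}$, so by (\ref{nomix}) it vanishes along $\P$. The Hessians of $V_{\rm eff}$ and $W$ therefore agree on $\P$. Moreover, $V_{\rm eff}$ is gauge invariant and stationary, so its Hessian annihilates the last two terms of (\ref{splitting}). For every deformation $\Phi$ we obtain
\begin{equation}\label{hess}
V_{\rm eff}''(\Phi,\Phi)=W_{ZZ}(\Phi^\P,\Phi^\P).
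\end{equation}
Thus the eigenvalues of $V''_{\rm eff}$, relative to the metric $\|\Phi^\P\|^2$ on gauge orbits, are exactly the $m_{0,j}^2$, however heavy the modes are. In particular, the number of scalars with negative squared mass equals the Morse index of $V_{\rm eff}$. This number can be found without solving the constraints (\ref{phys}).

The eigenvalue problem can also be written as a differential equation. We give it for $F=0$ and $\mathcal G_{IJ}=\delta_{IJ}$, in terms of
\begin{equation}
\sigma_{ab}=\delta\hat g_{ab}=e^{-2A}\Big(s_{ab}+\frac{t\,g_{ab}}{d-2}\Big),\qquad \sigma=\hat g^{ab}\sigma_{ab}.
\end{equation}
With indices moved by $\hat g$, the constraint in (\ref{phys}) reads
\begin{equation}\label{J}
J_b\equiv\hn^a\sigma_{ab}+(D-2)\,\sigma_{ab}\hn^aA=\sigma\,\partial_bA+\chi\cdot\partial_b\phi .
\end{equation}
As shown in appendix {\bf A}, the modes satisfy
\begin{align}
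m^2\sigma_{ab}&=\big(\hat\Delta_L-(D-2)\Lie_{\hn A}-2(d-1)K\big)\sigma_{ab}+2\sigma\,\hn_a\hn_bA+2\chi\cdot\hn_a\hn_b\phi,\label{op1}\\
m^2\chi^I&=L\chi^I+\sigma^{ab}\hn_a\hn_b\phi^I+J^a\partial_a\phi^I+e^{2A}\Big(U_{,IJ}\chi^J-\frac{\sigma\,U_{,I}}{D-2}\Big),\label{op2}
\end{align}
together with $\sigma_{i\perp}=0$ and the linearized junction conditions. Here $\hat\Delta_L=-\hn^2+\dots$ is the Lichnerowicz operator. For constant $A$ and no scalars, we recover the operator $\hat\Delta_L-2(d-1)K$ of \cite{HLZ}.

\medskip\noindent{\bf The radion:}
The constraints (\ref{phys}) have one solution that can be written down in every vacuum,
\begin{equation}\label{radion}
s_{ab}\propto e^{-(d-2)A}\,g_{ab},\qquad \chi=0,\qquad c=0 .
\end{equation}
For $n=1$ this is the profile of \cite{CGR}, and we call it the radion in general. Related breathing modes were studied in \cite{Underwood}. The radion never mixes with gravitons or vectors. It need not be a mass eigenstate, but it is always an admissible trial function. For $d=4$ we evaluate its Rayleigh quotient in appendix {\bf A}. The lightest scalar obeys
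\begin{equation}\label{bound}
m^2_{\min}\leq-6K+\frac{1}{n(n+2)\N}\bigg\{\int_Y\sqrt g\,\Big[8(n-1)(n+2)|\nabla A|^2+2\sum_qq(q-1)|F_q|^2\Big]-\oint_{\partial Y}T\bigg\},
\end{equation}
where
\begin{equation}
\N=\int_Y\sqrt g\,e^{-2A}.
\end{equation}
Second derivatives of $U$ and $T$ do not enter. Steepening the potentials around a given vacuum therefore cannot lift all the scalars above this value.

For $n=1$ and one scalar, a sharper bound of this kind was given in \cite{FK}. Bounds of a different kind, in terms of the lightest KK graviton, follow from scattering amplitudes \cite{MV,BBH,SY}. As a check, consider $AdS_4\times S^7$, where $q=n=7$, $U=0$, and (\ref{ein2}) gives $|F|^2=-9K$. The right hand side of (\ref{bound}) is then $-18K$, the known squared mass of the breathing mode.

\medskip\noindent{\bf The RS model:}
Let $d=4$ and $n=1$, with no bulk matter. In the notation of \cite{DM}, $y=r_c\tau$, $a=e^{2A}$ and $\lambda=-12K$. The orbifold action is $4M^3$ times (\ref{action}), with $T_i=\mathcal V_i/4M^3$. There are no transverse vectors, and (\ref{phys}) is a first order equation whose only solution is (\ref{radion}). Hence (\ref{bound}) is an equality.

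Equation (\ref{ein1}) reduces to $\partial_y^2A=-Ke^{-2A}$. Integrating it and using (\ref{junction}) gives $T_0+T_\pi=-6K\N$. We conclude that $m^2=-4K=\lambda/3$, in agreement with \cite{GS,CF}, and that
\begin{equation}
\N=\frac{\mathcal V_0+\mathcal V_\pi}{2M^3\lambda}\qquad(\lambda\neq0).
\end{equation}
The change of the proper distance between the branes, $\delta\ell=\frac12\int s_{yy}\,dy$, is gauge invariant. In terms of it, $s_{yy}=2\,\delta\ell\,e^{-2A}/\N$, and (\ref{norm}) equals $3\,\delta\ell^2/\N$. The complete scalar Lagrangian is therefore
\begin{equation}\label{RS}
\mathcal L=-\frac{6M^3}{\N}\Big[\partial_\mu\delta\ell\,\partial^\mu\delta\ell+\frac\lambda3\,\delta\ell^2\Big].
\end{equation}
The radion field of \cite{DM} is $\delta\ell/\pi r_c$. For $\lambda=0$ we have $\N=(e^{2\pi kr_c}-1)/2k$, and (\ref{RS}) reproduces their result. For $\lambda\neq0$, the coefficients of the four derivative, kinetic and mass terms, which were left open there, are
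\begin{equation}
\zeta_1=0,\qquad \zeta_2=-\frac{12\pi^2r_c^2M^6\lambda}{\mathcal V_0+\mathcal V_\pi}<0,\qquad \zeta_m=\frac\lambda3\,\zeta_2 .
\end{equation}

There is thus no ghost. The four derivative term arises in \cite{DM} from the change of the Pauli-Fierz Lagrangian when a graviton is shifted by $\nabla_\mu\nabla_\nu$ of the radion, and it is independent of the graviton mass. But the massless action on an Einstein space is invariant under this shift, so no such term can occur.

Finally, let $\mathcal D$ be the canonically normalized radion. From (\ref{fluct}), the metric on a slice of fixed $y$ is
\begin{equation}
G_{\mu\nu}=a\Big[\Big(1-\frac{\mathcal D}{a\sqrt{12M^3\N}}\Big)\bg_{\mu\nu}+\sum_j\psi_jH^j_{\mu\nu}\Big].
\end{equation}
This gives the couplings to matter on either brane, for every $\lambda$. The derivative coupling found in \cite{DM} is absent on both branes at once. It belongs to the gauge used there, in which $G_{55}$ is independent of $y$.

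\section{Conclusions}

We have reduced the quadratic action around a general warped vacuum to a sum of free fields with standard kinetic terms. Once the warped volume density is held fixed, the mixing of an internal deformation with the KK gravitons is its overlap with the gradient diffeomorphisms. The deformations orthogonal to all gauge directions therefore decouple, and the junction conditions follow from the same action. The massive gravitons lie strictly above the Higuchi bound, the vectors and higher forms have non-negative squared masses, and the scalar masses are given exactly by the Hessian of the effective potential. The radion exists in every such vacuum and bounds the mass of the lightest scalar. In the RS model it is the only scalar, and it is not a ghost for any curvature of the branes.

Our assumptions are that the action has the form (\ref{action}), that $Y$ is smooth and compact, and that the fluxes are internal. Chern-Simons terms, brane kinetic terms and singular sources of higher codimension are not covered. Electric fluxes on a closed $Y$ are covered after dualization. The analysis is classical and concerns the bosonic fields. When $X$ is not maximally symmetric, the free fields in (\ref{final}) can still have instabilities caused by the curvature of $X$, such as that of a black string. These can now be studied one field at a time.

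\appendix

\section{Some useful relations}

\noindent{\em Variation of the curvature terms.}
For a function $E$ on $Y$, let $I=\int_Y\sqrt g\,ER+2\oint E\,\Theta_g$. Its variation under $\delta g_{ab}=s_{ab}$, at fixed $E$, is the standard expression
\begin{equation}\label{varI}
\delta I=\int_Y\sqrt g\,s^{ab}\big[-E\,(R_{ab}-\tfrac12Rg_{ab})+\nabla_a\nabla_bE-g_{ab}\Delta E\big]+\oint s^{ij}\big[-E\,(\Theta_{ij}-\Theta_gg_{ij})+g_{ij}\partial_\perp E\big].
\end{equation}
The curvature term in the proof of (\ref{key}) is the value of $-\delta I$ for $(\psi E,s)$ minus its value for $(E,\psi s)$.

\medskip\noindent{\em Proof of (\ref{bochner}).}
In this paragraph, indices on $B$ and $\hn$ are moved with $\hat g$. Let $P_{ab}=\hn_{(a}\hat B_{b)}$ and $b=B^a\partial_aA$. For $s=\Lie_Bg$ we have $g^{ac}s_{cb}=2(P^a{}_b+b\,\delta^a_b)$. Also $w=e^{(D-2)A}\sqrt{\hat g}$, so that $\dv B=P^a{}_a+(D-2)b$. The metric part of the integrand of (\ref{norm}) is therefore
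\begin{equation}\label{alg}
2P_{ab}P^{ab}-2(D-2)b^2+\frac{2}{d-2}(\dv B)^2 .
\end{equation}
We have $2P_{ab}P^{ab}=|\dd\hat B|^2_{\hat g}+2\hn_aB^b\hn_bB^a$. Commuting derivatives gives
\begin{equation}
\dv(\hn_BB)=\hn_aB^b\hn_bB^a+\big(\hat R_{ab}-(D-2)\hn_a\hn_bA\big)B^aB^b+B^a\partial_a\dv B .
\end{equation}
The left hand side integrates to zero with the measure $w$, because $B$ is tangent to a totally geodesic boundary. The last term integrates to $-\int w(\dv B)^2$. Under the integral, (\ref{alg}) thus becomes
\begin{equation}
|\dd\hat B|^2_{\hat g}+\frac{2(d-1)}{d-2}(\dv B)^2-2\big[\hat R_{ab}-(D-2)(\hn_a\hn_bA-\partial_aA\,\partial_bA)\big]B^aB^b .
\end{equation}
We now use (\ref{ein1}). Its matter terms cancel $|B^a\partial_a\phi|^2$ and $|i_BF|^2$ in $\|Q(B,c)\|^2$, and what is left is (\ref{bochner}).

\medskip\noindent{\em Derivation of (\ref{op1}) and (\ref{op2}).}
By (\ref{final}) and gauge invariance, a scalar eigenmode times a solution of $\Box u=m^2u$ solves all the linearized equations. Its metric is $e^{2\alpha}(\bg+\hat g+\sigma_{ab}dy^ady^b)$, with $\delta\alpha=-\sigma/2(D-2)$.

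Up to terms proportional to the $D$ dimensional metric, the $\mu\nu$ Einstein equation changes by $-\frac12\nabla_\mu\nabla_\nu\sigma-(D-2)\nabla_\mu\nabla_\nu\delta\alpha=0$. The $ab$ equation acquires the extra term $-\frac12\Box\sigma_{ab}$. Hence $m^2\sigma_{ab}$ is twice the variation of the difference between the two sides of (\ref{ein1}). Using
\begin{equation}
2\,\delta\hat R_{ab}=\hat\Delta_L\sigma_{ab}+2\hn_{(a}\hn^c\sigma_{b)c}-\hn_a\hn_b\sigma ,
\end{equation}
we find
\begin{equation}
m^2\sigma_{ab}=\big(\hat\Delta_L-(D-2)\Lie_{\hn A}-2(d-1)K\big)\sigma_{ab}+2\hn_{(a}J_{b)}-2\,\partial_{(a}A\,\partial_{b)}\sigma-2\,\partial_{(a}\chi\cdot\partial_{b)}\phi .
\end{equation}
Substituting the right hand side of (\ref{J}) gives (\ref{op1}). Equation (\ref{op2}) is the linearization, at fixed $w$, of $\Box\phi^I+w^{-1}\partial_a(w\,\hat g^{ab}\partial_b\phi^I)=e^{2\alpha}U_{,I}$.

\medskip\noindent{\em Proof of (\ref{bound}).}
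Let $d=4$, and replace $g$ by $e^{2z}g$, so that $\alpha=A-nz/2$. We use the conformal transformation laws of $R$ and $\Theta_g$ and integrate by parts. With $E=e^{4A}$, the result is
\begin{align}
W={}&\int_Y\sqrt g\,E\Big[Ue^{-nz}+\tfrac12\sum_q|F_q|^2e^{-(n+2q)z}+e^{-(n+2)z}\big(p-(n+2)|\nabla z|^2\big)\Big]\nonumber\\
&+\oint E\big[Te^{-(n+1)z}+p_\partial\,e^{-(n+2)z}\big].
\end{align}
The functions $p=\frac12|\nabla\phi|^2-R-12|\nabla A|^2+\Delta E/E$ and $p_\partial=-2\Theta_g-4\partial_\perp A$ do not depend on $z$. Stationarity at $z=0$ requires
\begin{equation}
(n+2)\,p=-nU-\tfrac12\sum_q(n+2q)|F_q|^2,\qquad (n+2)\,p_\partial=-(n+1)T .
\end{equation}
Eliminating $p$ and $p_\partial$, and then $U$ in favor of $\rho$, we obtain the second variation
\begin{equation}
W_{ZZ}=\int_Y\sqrt g\,E\Big[\Big(2\sum_qq(q-1)|F_q|^2-2n(n+2)\rho\Big)z^2-2(n+2)|\nabla z|^2\Big]-(n+1)\oint ETz^2 .
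\end{equation}
For the radion, $z=e^{-2A}$. Then $Ez^2=1$ and $E|\nabla z|^2=4|\nabla A|^2$, and the norm (\ref{norm}) is $n(n+2)\N$. From (\ref{ein2}) and (\ref{junction}),
\begin{equation}
\int_Y\sqrt g\,\rho=3K\N-4\int_Y\sqrt g\,|\nabla A|^2-\frac1{2(n+2)}\oint T .
\end{equation}
The ratio of $W_{ZZ}$ to the norm is then the right hand side of (\ref{bound}).

\section{Kaluza-Klein Decomposition}

We use the following standard facts on a compact manifold with boundary \cite{Taylor,Schwarz,CJ}. The embedding of $H^1$ in $L^2$ is compact. The boundary integral of $|\Phi|^2$ is at most $\epsilon\|\Phi\|_{H^1}^2+C_\epsilon\|\Phi\|^2$ for every $\epsilon>0$. Vector fields, and forms with $i_\perp c=0$, obey the inequalities of Korn and Gaffney,
\begin{equation}\label{KG}
\|B\|_{H^1}\leq C\big(\|\Lie_Bg\|+\|B\|\big),\qquad \|c\|_{H^1}\leq C\big(\|\dd c\|+\|\dd^\dagger c\|+\|c\|\big).
\end{equation}
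Our weights are smooth and positive, so they only change the constants. A symmetric form that is equivalent to the squared $H^1$ norm, after adding a multiple of the squared $L^2$ norm, will be called coercive. A coercive form has a discrete spectrum, bounded below, and its eigenfunctions are complete in both norms. The spin-2 problem is of this type.

\medskip\noindent{\em Vectors and higher forms.}
A form orthogonal to all exact forms has $i_\perp c=0$, and $\dd^\dagger c$ is algebraic in $c$. By (\ref{KG}), $\|Q\Phi\|^2$ is therefore coercive on the orthogonal complement of $Q\E_{k+1}$ in $\E_k$, for each $k\geq1$. For $k=1$ this remains true if we drop the condition $\dv B=0$. It follows that $Q$ has closed range in each degree, which gives the orthogonal splittings used in section {\bf III}.

These splittings preserve smoothness. The gauge parameter is a weak solution for the form $\|Q\,\cdot\|^2+\|Q^\dagger\cdot\|^2$, which is coercive on all fields with $B^\perp=0$ and $i_\perp c=0$, so elliptic regularity applies. For $k=0$ this is the argument of Berger and Ebin \cite{BEb}. Decomposing the resulting vector field into a gradient and a transverse part gives (\ref{splitting}).

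\medskip\noindent{\em Scalars.}
We must show that $W_{ZZ}$ is coercive on $\P$. We write $\simeq$ for equality up to bulk terms with at most one derivative and boundary terms with none. Let $s_{i\perp}=0$ on $\partial Y$, and put $V_b=\nabla^as_{ab}$. We vary (\ref{varI}) once more, using
\begin{equation}
2\,\delta R_{ab}\simeq2\nabla_{(a}V_{b)}-\Delta s_{ab}-\nabla_a\nabla_bt,\qquad 2\,\delta\Theta_{ij}\simeq\nabla_\perp s_{ij},
\end{equation}
and $V_\perp\simeq\nabla_\perp s_{\perp\perp}$ on the boundary.

Integrating the Einstein tensor term by parts produces the boundary term $\frac12E\,(s^{ij}\nabla_\perp s_{ij}-s^i{}_i\nabla_\perp s^j{}_j)$. This cancels against the variation of $\Theta_{ij}-\Theta_gg_{ij}$. The terms with $\delta E$ produce $-2s^i{}_i\,\partial_\perp\delta E$, which cancels against the last term of (\ref{varI}). Adding the other terms of (\ref{W}), we obtain
\begin{align}
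W_{ZZ}\simeq\int_Y\sqrt g\,E\,\Big[&\tfrac12|\nabla_cs_{ab}|^2-|V|^2+V\cdot\nabla t-\tfrac12|\nabla t|^2+2d\,(V-\nabla t)\cdot\nabla\delta\alpha\nonumber\\
&-2d(d-1)|\nabla\delta\alpha|^2+|\nabla\chi|^2+|\dd c|^2\Big].
\end{align}
With $\delta\alpha=-t/2(d-2)$ this becomes
\begin{equation}\label{garding}
W_{ZZ}\simeq\int_Y\sqrt g\,E\,\bigg[\tfrac12|\nabla_cs_{ab}|^2+\frac{|\nabla t|^2}{2(d-2)}+|\nabla\chi|^2+|\dd c|^2-\Big|V+\frac{\nabla t}{d-2}\Big|^2\bigg].
\end{equation}
On $\P$, the constraints (\ref{phys}) make the last term, as well as $\dd^\dagger c$, algebraic in the fields. By (\ref{KG}), the other terms control the full $H^1$ norm. The omitted terms are at most $\epsilon\|\Phi\|^2_{H^1}+C_\epsilon\|\Phi\|^2$. Hence $W_{ZZ}$ is coercive on $\P$, which completes the proof of (\ref{final}).

The scalar eigenfunctions are also smooth. Diffeomorphism invariance of $W$, together with invariance under the gauge transformations of the forms, gives
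\begin{equation}
W_{ZZ}\big(\Phi,Q(\xi,c)\big)=-\frac1{d-2}\,W_{\beta Z}(\dv\xi,\Phi),
\end{equation}
which vanishes for $\Phi\in\P$. An eigenfunction is therefore a weak solution for the form $W_{ZZ}+C\|Q^\dagger\cdot\|^2$, where $Q^\dagger$ denotes the differential constraints in (\ref{phys}). For large $C$, (\ref{garding}) shows that this form is coercive on all fields with $s_{i\perp}=0$ and $i_\perp c=0$, and elliptic regularity applies again.

\end{document}
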